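\documentclass[10pt, oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\RU}{\mathit{RU}}
\newcommand{\rep}{\underline{\RU}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
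\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title[Genuine-commutative structure on integral $K$-theory]{Genuine-commutative structure on integral equivariant $K$-theory for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$, we show that periodic equivariant complex $K$-theory $\KU_G$ is determined, as a genuine-commutative ring spectrum, by its Green functor of homotopy groups and its underlying homotopy ring spectrum. No primes need to be inverted. Rationally the second condition is automatic, so this extends a theorem of Bohmann, Hazel, Ishak, K\k{e}dziorek, and May, which treats rational $K$-theory for abelian groups. We also compute the space of automorphisms of $\KU_G$, which turns out not to depend on $G$. Rationally, we prove uniqueness at every level of equivariant commutativity. Integrally, uniqueness fails at the naive level for every nontrivial $G$.
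\end{abstract}

\maketitle

\section{Introduction}

Segal's equivariant $K$-theory \cite{Segal} is represented by a $G$-spectrum $\KU_G$ whose homotopy groups are assembled from the complex representation rings of the subgroups of $G$. Together with restriction, induction, and tensor product, these form the graded Green functor $\rep[\beta^{\pm1}]$, where $\beta$ is the Bott class. It is natural to ask how much of the spectrum and of its multiplication can be recovered from this algebra.

The question depends on what is meant by a commutative multiplication. For a finite group $G$, Blumberg and Hill \cite{BH} describe a range of possibilities, distinguished by which of the Hill--Hopkins--Ravenel norms \cite{HHR} they provide. A \emph{naive-commutative} ring has no norms and a \emph{genuine-commutative} ring has all of them. Joachim \cite{Joachim} proved that $\KU_G$ is genuine-commutative.

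For the trivial group, Baker and Richter \cite{BR} proved that the homotopy ring spectrum $\KU$ has a unique $E_\infty$-structure. The closest equivariant results are those of Bohmann, Hazel, Ishak, K\k{e}dziorek, and May. They showed that for $G$ finite \emph{abelian}, the \emph{rationalization} of $\KU_G$ is determined by its Green functor, both as a naive-commutative ring \cite{BHIKM1} and as a genuine-commutative ring \cite[Theorem A]{BHIKM2}. Two recent papers characterize equivariant $K$-theory from different data. Schwede \cite{Schwede} exhibits it as a localization of the suspension spectrum of the global classifying space of $U(1)$. Linskens, Meier, and Neugebauer \cite{LMN} use fixed points for all tori to prove a uniqueness result for $K$-theory as an $E_\infty$-algebra in global spectra, and to compute its endomorphisms there.

In this paper we remove both restrictions from the theorem of \cite{BHIKM2}. The group may be any finite group, and the coefficients may be any subring $\Lambda\subseteq\QQ$, including $\ZZ$. Write $\KU_{\Lambda,G}$ for the corresponding localization of $\KU_G$. The following is Theorem~\ref{thm:unique}.

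\begin{thmA}
Let $G$ be a finite group and $\Lambda\subseteq \QQ$ a subring. A genuine-commutative ring $G$-spectrum $X$ is equivalent to $\KU_{\Lambda,G}$, as a genuine-commutative ring $G$-spectrum, if and only if
\begin{enumerate}
\item[(i)] its graded Green functor of homotopy groups is isomorphic to that of $\KU_{\Lambda,G}$, and
\item[(ii)] for each prime $p$ that is not invertible in $\Lambda$, the $p$-completion of its underlying non-equivariant spectrum is equivalent to $\KU^\wedge_p$ as a homotopy ring spectrum.
\end{enumerate}
\end{thmA}

Condition (ii) holds if the underlying homotopy ring spectrum of $X$ is $\KU_\Lambda$, and it is empty when $\Lambda=\QQ$. For $\Lambda=\ZZ$ it cannot be omitted (Example~\ref{ex:additive}). Nothing is assumed about the effect of the norms on homotopy groups, nor about Thom isomorphisms or a completion theorem for $X$.

The proof computes the whole space of equivalences. For a prime $p$, let $\Gamma_p(G)$ be the finite abelian group of families of units $a_C\in(\ZZ/|C|)^\times$, indexed by the cyclic $p$-subgroups $C\leq G$, such that $a_C\equiv a_D \pmod{|D|}$ whenever $D$ is conjugate to a subgroup of $C$. This group is trivial unless $p$ divides $|G|$. The next result is Theorem~\ref{thm:aut}.

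\begin{thmB}
For every finite group $G$ and subring $\Lambda\subseteq\QQ$, the space of genuine-commutative automorphisms of $\KU_{\Lambda,G}$ is equivalent to
\[
\Aut_{E_\infty}(\KU_\Lambda)\times\prod_{p\in\Lambda^\times}\Gamma_p(G).
\]
In particular, each $E_\infty$-automorphism of $\KU$ extends to a genuine-commutative automorphism of $\KU_G$, uniquely up to contractible choice.
\end{thmB}

The norms are essential in Theorem A. For every nontrivial $G$, Example~\ref{ex:naive} gives a naive-commutative ring that satisfies (i) and (ii) with $\Lambda=\ZZ$ but is not equivalent to $\KU_G$ even as a $G$-spectrum. This does not happen rationally, as we show in Theorem~\ref{thm:rational}. Its statement uses transfer systems, which index the levels of commutativity.

\begin{thmC}
Let $G$ be a finite group and $\cT$ a transfer system on $G$. Every $\cT$-normed ring $G$-spectrum with the graded Green functor of $\KU_{\QQ,G}$ is equivalent to $\KU_{\QQ,G}$ as a $\cT$-normed ring.
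\end{thmC}

As in \cite{BHIKM2}, our main tool is Wimmer's description \cite{Wimmer} of genuine-commutative rings by their geometric fixed points. We also borrow two ideas from \cite{BHIKM2}: the Bott class is transported from the trivial subgroup by the norms, and cyclotomic fields are assembled one prime at a time. We replace the explicit resolutions used there by Lurie's rigidity theorem for \'etale extensions, which accommodates the nontrivial Weyl actions of a nonabelian group.

The passage to integral coefficients uses an arithmetic square, a standard device in the non-equivariant theory. What makes it work here is that the $p$-completion of $\KU_G$ is complete for the family of subgroups of order prime to $p$. Wimmer's theorem therefore computes maps into it even when $p$ divides $|G|$. With the underlying map fixed, a $p$-adic map turns out to be freely prescribable at subgroups of order prime to $p$ and forced at $p$-subgroups. These constraints are independent for different primes, so a single rational map can satisfy all of them.

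\subsection*{Notation and Conventions}
The group $G$ is finite. We work in $\infty$-categories, and $[I,\mathcal C]$ denotes a functor category. We write $\CAlg$ for $E_\infty$-rings, with mapping spaces $\Map$, and $\Com_G$ for genuine-commutative ring $G$-spectra, with mapping spaces $\Map_G$. Naive-commutative rings are the commutative algebras in the $\infty$-category of genuine $G$-spectra. The underlying $E_\infty$-ring of $X$, with its $G$-action, is $X^e$.

For a subring $R\subseteq\QQ$, the $R$-localization of $X$ is $X_R$, and $\CAlg_R$ is the category of $R$-local $E_\infty$-rings. The $p$-completion of $X$ is $X_p$. We fix a subring $\Lambda\subseteq\QQ$, let $P$ be the set of primes not invertible in $\Lambda$, and put
\[
K=\KU_{\Lambda,G},\qquad \bA=\QQ\otimes\prod_{p\in P}\ZZ_p,\qquad K_\bA=\Big(\prod_{p\in P}K_p\Big)_\QQ .
\]
Thus $K^e=\KU_\Lambda$. Rings are allowed to be zero.

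\section{Preliminaries}\label{sec:prelim}

This section records the results we quote and two formal lemmas.

A Bousfield localization of $G$-spectra lifts to $\Com_G$ when its acyclic objects are closed under norms \cite{HH}, \cite[Theorem 3.9]{Hill}. This applies to $R$-localization and to $p$-completion. In both cases acyclicity is detected on geometric fixed points, and the geometric fixed points of a norm of $Z$ are smash products of geometric fixed points of $Z$. In particular, the arithmetic square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{K\ar[r]\ar[d]&\prod_{p\in P}K_p\ar[d]\\ K_\QQ\ar[r]&K_\bA}}
\end{equation}
is a pullback in $\Com_G$.

Let $\Orb_G$ be the orbit category. Geometric fixed points define a functor \cite{Wimmer}
\[
\Phi\colon\Com_G\longrightarrow[\Orb_G,\CAlg],\qquad (\Phi X)(G/H)=\Phi^HX,
\]
with $\Phi^eX=X^e$. Isomorphisms of orbits act by conjugation. For $L\le H$, the projection $G/L\to G/H$ induces the map $n_L^H\colon\Phi^LX\simeq\Phi^HN_L^HX\to\Phi^HX$, which is called a \emph{norm shadow} in \cite{BHIKM2}. We abbreviate the value of a diagram $A$ at $G/H$ to $A(H)$.

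If $|H|$ acts invertibly on $X$, then
\begin{equation}\label{eq:brauer}
\pi_*\Phi^HX\cong\pi_*^HX\Big/\sum_{L<H}\tr_L^H\pi_*^LX .
\end{equation}
If $|G|$ acts invertibly, then the Green functor $\upi_*X$ is in turn functorially determined by these quotient rings and their conjugation maps. See \cite[Section 3.4]{Global} for both facts.

For a family $\cF$ of subgroups, let $\Orb_\cF\subseteq \Orb_G$ be the full subcategory on the $G/H$ with $H\in\cF$. A $G$-spectrum $Y$ is \emph{$\cF$-complete} if $Y\to F(E\cF_+,Y)$ is an equivalence.

\begin{thm}[{\cite[Theorem 1.2]{Wimmer}}]\label{thm:wimmer}
Let $R\subseteq\QQ$ be a subring in which the order of every member of $\cF$ is invertible. Then $\Phi$ induces an equivalence from the $R$-local $\cF$-complete objects of $\Com_G$ to $[\Orb_\cF,\CAlg_R]$.
\end{thm}

The reflection onto the $R$-local $\cF$-complete objects is $X\mapsto F(E\cF_+,X_R)$, whose geometric fixed points at $H\in\cF$ are $\Phi^HX_R$. Hence, if $Y$ is $R$-local and $\cF$-complete, then for \emph{every} $X\in\Com_G$ we have
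\begin{equation}\label{eq:wimmer}
\Map_G(X,Y)\simeq\Map_{[\Orb_\cF,\CAlg]}(\Phi X_R,\Phi Y).
\end{equation}

A \emph{transfer system} $\cT$ is a partial order $\to$ on the subgroups of $G$ that refines inclusion, is invariant under conjugation, and is closed under restriction: if $L\to H$ and $M\le H$, then $L\cap M\to M$. A $\cT$-normed ring has norms from $L$ to $H$ whenever $L\to H$. We use the definition of \cite[Definition 6.3]{BDL} for the associated indexing system. Let $\Orb_\cT\subseteq\Orb_G$ be the wide subcategory whose maps are isomorphisms followed by projections $G/L\to G/H$ with $L\to H$. The next theorem is needed only for Theorem C. Its authors report that it was found independently by Tigilauri.

\begin{thm}[{\cite[Theorem 6.7]{BDL}}]\label{thm:bdl}
Geometric fixed points give an equivalence from rational $\cT$-normed ring $G$-spectra to $[\Orb_\cT,\CAlg_\QQ]$.
\end{thm}

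We use two classical theorems about $K$-theory. The first is the completion theorem for families. The second is the height one case of the Goerss--Hopkins--Miller theorem, in which the stabilizer group $\ZZ_p^\times$ acts on $\pi_2$ by scalars.

\begin{thm}[\cite{AHJM}]\label{thm:ahjm}
Let $\cF$ be a family of subgroups of a finite group $H$, and let $I$ be the kernel of $\RU(H)\to\prod_{L\in\cF}\RU(L)$. Then $\pi_*^H\KU_H\to\pi_*^HF(E\cF_+,\KU_H)$ is $I$-adic completion in each degree.
\end{thm}

\begin{thm}[{\cite[Section 7]{GH}, \cite[Theorem 5.0.2]{Ell}}]\label{thm:ghm}
Let $E$ be an $E_\infty$-ring that is equivalent to $\KU_p$ as a homotopy ring spectrum. Then $\Map(E,\KU_p)$ is homotopy discrete, and $\pi_2$ identifies it with the set of $\ZZ_p$-linear isomorphisms $\pi_2E\to\pi_2\KU_p$.
\end{thm}

A map $E\to E'$ of $E_\infty$-rings is \emph{\'etale} if $\pi_0E\to\pi_0E'$ is \'etale and $\pi_*E\otimes_{\pi_0E}\pi_0E'\to\pi_*E'$ is an isomorphism. The second condition is automatic when both rings have homotopy concentrated in even degrees and $\pi_2E$ contains a unit.

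\begin{lemma}\label{lem:etale}
Let $I$ be a small category and let $S\to S'$ be an objectwise \'etale map in $[I,\CAlg]$. For every $T\in[I,\CAlg]$, the square
\[
\xymatrix{\Map(S',T)\ar[r]\ar[d]&\Hom(\pi_0S',\pi_0T)\ar[d]\\ \Map(S,T)\ar[r]&\Hom(\pi_0S,\pi_0T)}
\]
is a pullback, where $\Hom$ denotes the set of maps of diagrams of rings.
\end{lemma}

\begin{proof}
When $I$ is a point this is \cite[Corollary 7.5.4.6]{HA}. In general, the square is the limit, over the twisted arrow category of $I$, of the corresponding squares for $S(i)\to S'(i)$ and $T(i')$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:avg}
Let $H$ be a finite group whose order is invertible in $R\subseteq \QQ$. Suppose that $H$ acts on $E,E'\in\CAlg_R$, trivially on homotopy groups.
\begin{enumerate}
\item[(a)] The map $\Map(E,E')^{hH}\to\Map(E,E')$ is an equivalence.
\item[(b)] The map from $E$ to the colimit in $\CAlg$ of its $H$-action is an equivalence.
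\end{enumerate}
\end{lemma}

\begin{proof}
The map $E^{hH}\to E$ is equivariant for the trivial action on its source. It is an equivalence because $\pi_*(E^{hH})=(\pi_*E)^H$. The same holds for $E'$, so we may assume that both actions are trivial. The map in (a) is then induced by the equivalence $F(BH_+,E')\to E'$. The colimit in (b) is $R$-local and corepresents $\Map(E,-)^{hH}$ on $\CAlg_R$, so (b) follows from (a).
\end{proof}

\section{Maps out of a spectrum with the coefficients of $K$-theory}\label{sec:maps}

In this section we describe the maps from a spectrum as in Theorem A to the three outer corners of \eqref{eq:square}. Each mapping space will split into a non-equivariant factor and a discrete algebraic factor.

\subsection{Geometric fixed points}

\begin{defn}
Let $k$ be a commutative ring. A ring $G$-spectrum $X$ \emph{has the coefficients of $K$-theory over $k$} if $\upi_*X\cong(\rep\otimes k)[\beta^{\pm1}]$ as graded Green functors. Here $\beta$ has degree two and is preserved by restriction and conjugation.
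\end{defn}

For a cyclic subgroup $C$ of order $n$, let $O_C\cong\ZZ[\zeta_n]$ be the quotient of $\RU(C)$ by the virtual characters that vanish on the generators of $C$. For a non-cyclic subgroup $H$, let $O_H=0$. Put $V_H=O_H\otimes\QQ$. Conjugation makes $O$ and $V$ functorial for isomorphisms in $\Orb_G$. The following calculation is standard.

\begin{lemma}\label{lem:geom}
If $X$ has the coefficients of $K$-theory over $k$ and $|H|$ is invertible in $k$, then $\pi_*\Phi^HX\cong(O_H\otimes k)[\beta^{\pm1}]$, compatibly with conjugation.
\end{lemma}

\begin{proof}
We apply \eqref{eq:brauer}. If $H$ is not cyclic, Artin's induction theorem shows that $|H|$ lies in the ideal of proper transfers. If $H$ is cyclic of order $n$, then $\RU(H)[1/n]=\prod_{D\le H}O_D[1/n]$. Proper transfers vanish in the factor indexed by $H$. For $D<H$, the element $\tr_D^H(1)$ maps to the unit $[H:D]$ in the factor indexed by $D$. So the ideal of proper transfers is the product of the factors with $D<H$.
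\end{proof}

\begin{prop}\label{prop:split}
Let $X\in\Com_G$ have the coefficients of $K$-theory over $\Lambda$. Let $\Lambda\subseteq R\subseteq\QQ$, and let $\cF$ be a nonempty family of subgroups whose orders are invertible in $R$. For every $R$-local $\cF$-complete $Y\in\Com_G$, the natural map
\[
\Map_G(X,Y)\longrightarrow\Map(X^e,Y^e)^{hG}\times\Hom_{\Orb_\cF}(\pi_0\Phi X_R,\pi_0\Phi Y)
\]
is an equivalence.
\end{prop}

\begin{proof}
Let $j\colon BG\to\Orb_\cF$ be the inclusion of the full subcategory on $G/e$. Let $S=j_!X_R^e$ be the left Kan extension, formed in $\CAlg$, and consider the counit $S\to\Phi X_R$.

The comma category of $j$ over $G/H$ is equivalent to $BH$, so $S(H)$ is the colimit of the $H$-action on $X^e_R$. This action is trivial on $\pi_*X_R^e\cong R[\beta^{\pm1}]$, so Lemma~\ref{lem:avg}(b) gives $S(H)\simeq X^e_R$. By Lemma~\ref{lem:geom}, the counit at $H$ induces on $\pi_0$ the unit $R\to O_H\otimes R$. This map is \'etale because $|H|$ is invertible in $R$. Both $S(H)$ and $\Phi^HX_R$ have even homotopy, and $\pi_2S(H)$ contains a unit. Thus the counit is objectwise \'etale.

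Now apply Lemma~\ref{lem:etale} with $T=\Phi Y$. The set $\Hom(\pi_0S,\pi_0T)$ is a point, since $\pi_0S$ is objectwise $R$. By adjunction, $\Map(S,T)\simeq\Map(X^e,Y^e)^{hG}$. The result follows from \eqref{eq:wimmer}.
\end{proof}

Taking $\cF$ to consist of all subgroups, the proposition applies to every rational $Y$. The next lemma shows that it also applies to $Y=K_p$, with $R=\ZZ_{(p)}$. Let $\cF_{p'}$ be the family of subgroups of order prime to $p$.

\begin{lemma}\label{lem:complete}
For $p\in P$, the $G$-spectrum $K_p=(\KU_G)_p$ is $\cF_{p'}$-complete.
\end{lemma}

\begin{proof}
Fix $H\le G$, and let $I\subseteq\RU(H)$ be the ideal of virtual characters that vanish on all subgroups of order prime to $p$. Let $\chi\in I$. If $h\in H$ has $p'$-part $h'$, then $\chi(h)\equiv\chi(h')=0$ modulo every prime of $\ZZ[\zeta_{|H|}]$ above $p$. The character map $\RU(H)\to\prod_{h\in H}\ZZ[\zeta_{|H|}]$ is an integral ring extension, so $\chi$ lies in every prime of $\RU(H)$ that contains $p$. Hence the image of $I$ in the finite ring $\RU(H)/p$ is nilpotent.

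It follows that $\RU(H)\to\RU(H)^\wedge_I$ is an isomorphism modulo $p$. Neither ring has $p$-torsion, since completion is flat. Theorem~\ref{thm:ahjm}, applied to each $H$, now shows that $\KU_G\to F((E\cF_{p'})_+,\KU_G)$ is a mod $p$ equivalence. Finally, $p$-completion commutes with $F((E\cF_{p'})_+,-)$.
\end{proof}

\subsection{The underlying ring}

The non-equivariant factor is handled by the following lemma. For $\Lambda=\ZZ$, the uniqueness it implies is that of \cite{BR}, and the higher homotopy groups are recorded in \cite[Remark 7.4.4]{LMN}. We include a proof because we need the version with group actions.

\begin{lemma}\label{lem:underlying}
Let $E$ be an $E_\infty$-ring with $\pi_*E=\Lambda[b^{\pm1}]$, where $|b|=2$. Suppose that $E_p\simeq\KU_p$ as homotopy ring spectra for all $p\in P$.
\begin{enumerate}
\item[(a)] Evaluation at $b$ gives a bijection $\pi_0\Map(E,\KU_\Lambda)\cong\Lambda^\times\beta$. For $i\ge1$ and any base point, $\pi_{2i}$ of this space is the kernel of $\QQ\to\bA$ and $\pi_{2i-1}$ is the cokernel.
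\item[(b)] If $G$ acts on $E$ and on $\KU_\Lambda$, trivially on homotopy groups, then the map $\Map(E,\KU_\Lambda)^{hG}\to\Map(E,\KU_\Lambda)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By the arithmetic square, $\Map(E,\KU_\Lambda)$ is the pullback of
\[
\Map(E,\KU_\QQ)\longrightarrow\Map(E,K_\bA^e)\longleftarrow\prod_{p\in P}\Map(E_p,\KU_p).
\]
The right-hand space is the discrete set $\prod_p\ZZ_p^\times\beta$, by Theorem~\ref{thm:ghm}. The ring $E_\QQ$ is obtained from the free rational $E_\infty$-ring on $b$ by inverting $b$. So for rational $T$, the space $\Map(E,T)$ is the union of those components of $\Omega^{\infty+2}T$ that correspond to units. In particular, the middle space has simply connected components. Therefore $\pi_0$ of the pullback is $\QQ^\times\times_{\bA^\times}\prod_p\ZZ_p^\times=\Lambda^\times$. The Mayer--Vietoris sequence gives the higher homotopy groups.

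It suffices to prove the analogue of (b) for each of the three displayed spaces. The right-hand space is discrete, and $G$ acts trivially on it because its points are detected on $\pi_2$. For the other two, apply Lemma~\ref{lem:avg}(a) to $E_\QQ$.
\end{proof}

\section{Normalizing the norm shadows in degree zero}\label{sec:algebra}

We turn to the algebraic factor in Proposition~\ref{prop:split}. The Green functor of $X$ determines the rings $\pi_0\Phi^HX_\QQ$ and their conjugation maps, but it does not specify the norm shadows. We show that all choices of norm shadows give isomorphic diagrams, and then describe the isomorphisms one prime at a time.

\begin{defn}
Let $\cT$ be a transfer system. A \emph{cyclotomic diagram} on $\Orb_\cT$ is a functor to commutative $\QQ$-algebras whose restriction to the subcategory of isomorphisms is isomorphic to $V$.
\end{defn}

For $C$ cyclic and $a\in(\ZZ/|C|)^\times$, let $\sigma_a$ be the automorphism of $V_C$ that raises the $|C|$th roots of unity to the $a$th power. These are all the ring endomorphisms of $V_C$. If $D$ is cyclic of order dividing $|C|$, then every ring map $V_D\to V_C$ commutes with $\sigma_a$, and any two such maps differ by $\sigma_u$ for a unique $u\in(\ZZ/|D|)^\times$.

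\begin{prop}\label{prop:cyclo}
Any two cyclotomic diagrams $A$ and $B$ on $\Orb_\cT$ are isomorphic.
\end{prop}

\begin{proof}
Identify both diagrams with $V$ on isomorphisms, and denote their norm shadows by $n$ and $\bar n$ respectively. For cyclic subgroups $D\to C$, define $u(D,C)\in(\ZZ/|D|)^\times$ by $\bar n_D^C=n_D^C\sigma_{u(D,C)}$. Functoriality shows that $u(D,C)$ is invariant under simultaneous conjugation of $D$ and $C$, and that
\[
u(D_0,C)\equiv u(D,C)\,u(D_0,D)\pmod{|D_0|}\qquad\text{for }D_0\to D\to C.
\]
We will find units $a_C\in(\ZZ/|C|)^\times$, depending only on the conjugacy class of $C$, such that
\begin{equation}\label{eq:congruence}
a_C\equiv u(D,C)\,a_D\pmod{|D|}\qquad\text{whenever }D\to C.
\end{equation}
The maps $\sigma_{a_C}$ then commute with conjugation and satisfy $\sigma_{a_C}n_D^C=\bar n_D^C\sigma_{a_D}$. Both diagrams vanish at non-cyclic subgroups, so these maps define an isomorphism $A\to B$.

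We argue by induction on $|C|$. Suppose that $D\to C$ and $D'\to C$ are proper subgroups, and let $D_0=D\cap D'$. Closure under restriction gives $D_0\to D$ and $D_0\to D'$. Since $C$ is cyclic, $|D_0|=\gcd(|D|,|D'|)$. By the inductive hypothesis,
\[
u(D,C)\,a_D\equiv u(D,C)\,u(D_0,D)\,a_{D_0}\equiv u(D_0,C)\,a_{D_0}\pmod{|D_0|},
\]
and likewise for $D'$. So the congruences \eqref{eq:congruence} for proper $D$ are pairwise compatible. By the Chinese remainder theorem they have a common solution modulo the least common multiple $m$ of their moduli. This solution is a unit modulo $m$. As $m$ divides $|C|$, it lifts to a unit $a_C$ modulo $|C|$. Make this choice for one $C$ in each conjugacy class. The same unit works for the conjugates of $C$, because $u$ and the previously chosen $a_D$ are invariant under conjugation.
\end{proof}

For the rest of the section all diagrams are indexed on $\Orb_G$. Given a set $\Sigma$ of primes, let $\cF_\Sigma$ be the family of subgroups whose orders involve only primes in $\Sigma$. Write $\Hom_\Sigma$ for maps of diagrams of rings restricted to $\Orb_{\cF_\Sigma}$. We abbreviate this to $\Hom_p$, $\Hom_{p'}$, and $\Hom$ when $\Sigma$ is $\{p\}$, its complement, and the set of all primes, respectively.

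\begin{lemma}\label{lem:primary}
Let $A$ and $B$ be cyclotomic diagrams, and let $W$ be any diagram of commutative $\QQ$-algebras that vanishes at non-cyclic subgroups.
\begin{enumerate}
\item[(a)] Restriction gives a bijection $\Hom_\Sigma(A,W)\to\prod_{p\in \Sigma}\Hom_p(A,W)$.
\item[(b)] We have $\Hom_p(B,B)=\Gamma_p(G)$, and $\Hom_p(A,B)$ is a nonempty torsor for this group.
\item[(c)] Suppose that a map of diagrams $\iota\colon B\to W$ is objectwise isomorphic to the inclusion $B(H)\to B(H)\otimes\QQ_p$. Then $\iota$ induces a bijection $\Hom_p(A,B)\to\Hom_p(A,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C\in\cF_\Sigma$ be cyclic, with Sylow subgroups $C(p)$. The norm shadows induce a map $\bigotimes_pA(C(p))\to A(C)$. It is an isomorphism, since both sides are cyclotomic fields of the same degree. Given $h_p\in\Hom_p(A,W)$ for $p\in \Sigma$, there is therefore a unique ring map $h\colon A(C)\to W(C)$ with $h\,n_{C(p)}^C=n_{C(p)}^Ch_p$ for all $p$.

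It remains to check that $h$ is natural. A map $G/D\to G/C$ given by $eD\mapsto gC$ is covered by the map $G/D(p)\to G/C(p)$ given by $eD(p)\mapsto gC(p)$. Naturality of $h_p$ then gives naturality of $h$ on the image of $A(D(p))$, and these images generate $A(D)$. There is nothing to check for maps whose target has non-cyclic isotropy.

(b) A family $(\sigma_{a_C})$ commutes with conjugations and norm shadows exactly when $(a_C)\in\Gamma_p(G)$. The second assertion follows from Proposition~\ref{prop:cyclo}.

(c) Let $C$ be a cyclic $p$-group. The $|C|$th cyclotomic polynomial is irreducible over $\QQ_p$, so $W(C)$ is a field, and all of its $|C|$th roots of unity lie in $B(C)$. Every ring map $A(C)\to W(C)$ thus factors uniquely through $\iota$. Factorizations of a natural family are natural because $\iota$ is injective.
\end{proof}

\section{Uniqueness results for $\KU_G$}\label{sec:unique}

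We now glue the rational and $p$-adic mapping spaces. Theorems A and B are both consequences of the following computation.

\begin{thm}\label{thm:maps}
Let $X\in\Com_G$ satisfy conditions \textup{(i)} and \textup{(ii)} of Theorem A, and put $A=\pi_0\Phi X_\QQ$ and $B=\pi_0\Phi K_\QQ$. Then the natural map
\[
\Map_G(X,K)\longrightarrow\Map(X^e,\KU_\Lambda)\times\prod_{p\notin P}\Hom_p(A,B)
\]
is an equivalence.
\end{thm}

\begin{proof}
The diagrams $A$ and $B$ are cyclotomic by Lemma~\ref{lem:geom}. By Lemma~\ref{lem:underlying}(b), we may replace $\Map(X^e,\KU_\Lambda)$ with $\Map(X^e,K^e)^{hG}$. Fix a point $\varphi$ of the latter space. For $Y\in\Com_G$ equipped with a map from $K$, let $\cL(Y)$ be the homotopy fiber of
\[
\Map_G(X,Y)\longrightarrow\Map(X^e,Y^e)^{hG}
\]
over the image of $\varphi$. We must show that $\cL(K)\to\prod_{p\notin P}\Hom_p(A,B)$ is an equivalence.

\medskip\noindent\textbf{Step 1.} \emph{Reduction to sets.}
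The functor $\cL$ preserves limits, so \eqref{eq:square} gives
\[
\cL(K)\simeq\cL(K_\QQ)\times_{\cL(K_\bA)}\prod_{p\in P}\cL(K_p).
\]
Proposition~\ref{prop:split} identifies $\cL(Y)$ with $\Hom(A,\pi_0\Phi Y)$, naturally in rational $Y$. Together with Lemma~\ref{lem:complete}, it also gives
\begin{equation}\label{eq:padic}
\cL(K_p)\simeq\Hom_{p'}(\pi_0\Phi X_{\ZZ_{(p)}},\pi_0\Phi K_p).
\end{equation}
So all the spaces in the pullback are discrete.

Let $W_p=\pi_0\Phi((K_p)_\QQ)$, and let $\iota_p\colon B\to W_p$ be the canonical map. By Lemma~\ref{lem:geom}, we have $W_p(H)=B(H)\otimes\QQ_p$ and $\pi_0\Phi^HK_\bA=B(H)\otimes\bA$. As $\bA$ is a subring of $\prod_{p\in P}\QQ_p$, the map $\cL(K_\bA)\to\prod_{p\in P}\Hom(A,W_p)$ is injective. Write
\[
\rho_p\colon\cL(K_p)\longrightarrow\Hom(A,W_p)=\Hom_p(A,W_p)\times\Hom_{p'}(A,W_p)
\]
for the map induced by rationalization, where the splitting comes from Lemma~\ref{lem:primary}(a). We conclude that
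\begin{equation}\label{eq:fiber}
\cL(K)\simeq\Big\{(g,(f_p))\in\Hom(A,B)\times\prod_{p\in P}\cL(K_p)\ :\ \iota_pg=\rho_p(f_p)\text{ for all }p\in P\Big\}.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{The second component of $\rho_p$ is a bijection.}
Let $C$ be cyclic of order prime to $p$. By Lemma~\ref{lem:geom}, the ring $\pi_0\Phi^CX_{\ZZ_{(p)}}$ is a subring of its rationalization $A(C)$, generated over $\ZZ_{(p)}$ by a root of unity. The ring $\pi_0\Phi^CK_p=O_C\otimes\ZZ_p$ is finite \'etale over $\ZZ_p$, so it is integrally closed in its rationalization $W_p(C)$. Every ring map $A(C)\to W_p(C)$ therefore carries the first subring into the second. Hence rationalization is a bijection from the right side of \eqref{eq:padic} to $\Hom_{p'}(A,W_p)$. In particular $\cL(K_p)$ is nonempty, because $A\cong B$ by Proposition~\ref{prop:cyclo}.

\medskip\noindent\textbf{Step 3.} \emph{The first component of $\rho_p$ is constant.}
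Let $C$ be a $p$-subgroup of $G$. The restriction of $E\cF_{p'}$ to $C$ is a model for $EC$, so Lemma~\ref{lem:complete} gives $K_p\simeq F(EC_+,K_p)$ as $C$-spectra. A map of $C$-spectra $X\to K_p$ is consequently determined up to homotopy by the underlying map of spectra with homotopy coherent $C$-action. For any $f\in\cL(K_p)$, that underlying map is the one induced by $\varphi$. Thus the map $A(C)\to W_p(C)$ induced by $f$ does not depend on $f$. By Lemma~\ref{lem:primary}(c), the constant value of the first component is $\iota_ph_p$ for a unique $h_p\in\Hom_p(A,B)$.

\medskip\noindent\textbf{Step 4.} \emph{Gluing.}
Steps 2 and 3 show that $\rho_p$ is injective, with image $\{\iota_ph_p\}\times\Hom_{p'}(A,W_p)$. By \eqref{eq:fiber}, the space $\cL(K)$ is therefore the set of those $g\in\Hom(A,B)$ that restrict to $h_p$ on $p$-subgroups for each $p\in P$. Lemma~\ref{lem:primary}(a) identifies this set with $\prod_{p\notin P}\Hom_p(A,B)$.
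\end{proof}

\begin{lemma}\label{lem:equiv}
If $X\in\Com_G$ has the coefficients of $K$-theory over $\Lambda$, then every map $f\colon X\to K$ in $\Com_G$ is an equivalence.
\end{lemma}

\begin{proof}
Precomposing $f_*$ with an isomorphism $\upi_*K\cong\upi_*X$ gives an endomorphism $\theta$ of the graded Green functor $\upi_*K$. Since $\theta$ commutes with transfers, it induces a ring endomorphism of $V_C$ for each cyclic $C$. These are automorphisms of finite order, so some power $\theta^N$ with $N\geq1$ induces the identity on every $V_C$. For each $H$, the map
\[
\RU(H)\otimes\Lambda\longrightarrow\prod_{C\le H\text{ cyclic}}V_C
\]
given by restriction and projection commutes with $\theta$. It is injective, because each element of $H$ generates a cyclic subgroup. Hence $\theta^N$ is the identity in degree zero, and $\theta$ is bijective there. The element $\theta(\beta)$ is a unit of degree two, so $\theta$ is bijective in all degrees.
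\end{proof}

\begin{thm}\label{thm:unique}
Let $G$ be a finite group and $\Lambda\subseteq\QQ$ a subring. An object $X\in\Com_G$ is equivalent to $\KU_{\Lambda,G}$ if and only if it satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem A.
\end{thm}

\begin{proof}
The conditions are clearly necessary. If they hold, then the target of the equivalence in Theorem~\ref{thm:maps} is nonempty, by Lemmas~\ref{lem:underlying}(a) and~\ref{lem:primary}(b). So there is a map $X\to K$ in $\Com_G$, and it is an equivalence by Lemma~\ref{lem:equiv}.
\end{proof}

\begin{thm}\label{thm:aut}
Every endomorphism of $\KU_{\Lambda,G}$ in $\Com_G$ is an equivalence, and
\[
\Aut_{\Com_G}(\KU_{\Lambda,G})\simeq\Aut_{\CAlg}(\KU_\Lambda)\times\prod_{p\notin P}\Gamma_p(G).
\]
For $\Lambda=\ZZ$, this space has $\pi_0=\{\pm1\}$, and for $i\geq 1$ it has $\pi_{2i-1}\cong\widehat\ZZ/\ZZ$ and $\pi_{2i}=0$.
\end{thm}

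\begin{proof}
Take $X=K$ in Theorem~\ref{thm:maps}. The map there is compatible with composition. Lemma~\ref{lem:equiv}, for $G$ and for the trivial group, shows that all endomorphisms are invertible, and Lemma~\ref{lem:primary}(b) identifies the discrete factor. The homotopy groups are given by Lemma~\ref{lem:underlying}(a), since $\bA/\QQ\cong\widehat\ZZ/\ZZ$ when $\Lambda=\ZZ$.
\end{proof}

Over $\QQ$ no gluing is required, and we can do without some or all of the norms.

\begin{thm}\label{thm:rational}
Let $\cT$ be a transfer system on a finite group $G$. Any two $\cT$-normed ring $G$-spectra with the coefficients of $K$-theory over $\QQ$ are equivalent.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:bdl}, it suffices to compare their diagrams $D,D'\in[\Orb_\cT,\CAlg_\QQ]$ of geometric fixed points. Let $S$ be the constant diagram on the rational $E_\infty$-ring $\QQ[b^{\pm1}]$ freely generated by a unit of degree two. We first construct a map $S\to D$.

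For fixed $H$, the subgroups $M$ with $M\to H$ are closed under intersection, by restriction and transitivity. Let $m(H)$ be the smallest of them, and call $M$ \emph{minimal} if $m(M)=M$. Transitivity shows that $m(H)$ is minimal. If $M\to H$, then $m(H)\to M$ by restriction, so $m(H)$ is the only minimal subgroup with an arrow to $H$.

Let $j\colon J\to\Orb_\cT$ be the inclusion of the full subcategory on the $G/M$ with $M$ minimal. The previous paragraph shows that $J$ is a groupoid, and that the comma category of $j$ over any $G/H$ is a connected finite groupoid. By Lemma~\ref{lem:avg}(b), the counit $j_!j^*S\to S$ is an equivalence. A map $S\to D$ thus amounts to a map $\QQ[b^{\pm1}]\to D(M)^{hW_GM}$ for each conjugacy class of minimal subgroups $M$, where $W_GM$ is the Weyl group. Such maps exist, because the target has homotopy ring $(V_M)^{W_GM}[\beta^{\pm1}]$ by Lemma~\ref{lem:geom}.

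The resulting map $S\to D$ is objectwise \'etale, and we obtain $S\to D'$ in the same way. Proposition~\ref{prop:cyclo} gives an isomorphism $\pi_0D\cong\pi_0D'$. By Lemma~\ref{lem:etale} it is induced by a map $D\to D'$ under $S$, which is an equivalence by periodicity.
\end{proof}

Two examples show that the hypotheses of Theorem~\ref{thm:unique} are needed. In both of them $\Lambda=\ZZ$, and $p$ is a prime that does not divide $|G|$.

\begin{ex}\label{ex:additive}
Condition (i) does not imply condition (ii). Let $E$ be an $E_\infty$-algebra over $H\ZZ$ with $\pi_*E=\ZZ[b^{\pm1}]$, for instance the Tate construction $H\ZZ^{tS^1}$. By Theorem~\ref{thm:wimmer}, the diagram
\[
G/L\longmapsto E\otimes_{H\ZZ}H(\pi_0\Phi^LK_p)
\]
is $\Phi Y$ for a $\ZZ_{(p)}$-local $Y\in\Com_G$. Since $|G|$ is invertible, Lemma~\ref{lem:geom} shows that $\upi_*Y\cong(\rep\otimes\ZZ_p)[b^{\pm1}]$. Proposition~\ref{prop:split} and Lemma~\ref{lem:avg}(a) provide a map $u\colon K[1/p]\to Y_\QQ$ that is the standard inclusion in degree zero and sends $\beta$ to $b$ on underlying rings.

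The norm shadows of $K_{\ZZ_{(p)}}$ satisfy $n_e^L(\beta)=c_L\beta$ for units $c_L\in O_L\otimes\ZZ_{(p)}$, while those of $Y$ fix $b$. Hence $u(\beta)=c_L^{-1}b$ on $L$-geometric fixed points. It follows that $u(\beta)\in\pi_2^GY_\QQ$ comes from a unit of $\pi_*^GY$. Use this unit as the periodicity generator of $\upi_*Y$, and set
\[
X=K[1/p]\times_{Y_\QQ}Y .
\]
The exact sequence $0\to\ZZ\to\ZZ[1/p]\oplus\ZZ_p\to\QQ_p\to0$ shows that $\upi_*X\cong\rep[\beta^{\pm1}]$. However, $X^e/p\simeq Y^e/p$ is an $H\ZZ$-module and hence $K(1)$-acyclic, whereas $\KU/p$ is not.
\end{ex}

\begin{ex}\label{ex:naive}
Theorem~\ref{thm:unique} fails for naive-commutative rings whenever $G$ is nontrivial. Keep $Y$ and $u$ from Example~\ref{ex:additive}. Let $\varepsilon=\tr_e^G(1)/|G|$, the idempotent of the $p$-local Burnside ring supported at the trivial subgroup. Form the naive-commutative rings
\[
Y'=K_p[\varepsilon^{-1}]\times Y[(1-\varepsilon)^{-1}],\qquad X'=K[1/p]\times_{Y'_\QQ}Y',
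\]
where $K[1/p]\to Y'_\QQ$ is the canonical map on the first factor and is induced by $u$ on the second. As before, $\upi_*X'\cong\rep[\beta^{\pm1}]$. The underlying ring of $Y'$ is $\KU_p$, so the underlying $E_\infty$-ring of $X'$ is $\KU$. Thus $X'$ satisfies (i) and (ii).

Let $C$ be a nontrivial cyclic subgroup. Then $\Phi^CX'/p\simeq\Phi^CY/p$ is an $H\ZZ$-module. On the other hand, the norm shadow $n_e^C$ makes $\Phi^CK_{\ZZ_{(p)}}$ a nonzero free module over $\KU_{\ZZ_{(p)}}$, so $\Phi^CK/p$ is a nonempty wedge of copies of $\KU/p$. Hence $X'$ and $\KU_G$ are not equivalent as $G$-spectra.
\end{ex}

\begin{rem}
By Theorem~\ref{thm:unique}, no genuine-commutative ring is equivalent to $X'$, even as a homotopy ring $G$-spectrum. This is so although the Green functor $\upi_0X'\cong\rep$ admits norms and the rationalization of $X'$ is equivalent to $\KU_{\QQ,G}$ by Theorem~\ref{thm:rational}.
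\end{rem}

\end{document}
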